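\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Hard-core Bose-Fermi mixture in split traps at large atom number:\\ exact coherence for any barrier strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-$N$ limit of the one-body density matrix of $N$ hard-core atoms in a hard wall or harmonic trap split by a central $\delta$ barrier, uniformly in the barrier strength. For the bosons of a Bose-Fermi mixture, and for the pure Tonks-Girardeau gas, the barrier multiplies the density matrix by an explicit ratio of Jacobi theta functions, the same in both traps. The barrier strength and the parity of $N$ enter through a single parameter. For the hard wall trap we also obtain the limiting momentum distributions and occupation numbers. The odd-even effect seen numerically for a few atoms survives for bosons precisely when the barrier grows at least as fast as the Fermi velocity. For fermions the interference between the wells survives if their number is fixed, and is $O(1/N)$ if both species are macroscopic.
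\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in tight waveguides realize the Tonks-Girardeau (TG) gas of impenetrable bosons \cite{Paredes,Kinoshita}. Its wave function follows from the Fermi-Bose mapping \cite{Girardeau}, which also solves the hard-core Bose-Fermi mixture \cite{GM,Fang}. The measured momentum distribution is harder to obtain, because it depends on the off-diagonal part of the reduced single-particle density matrix (RSPDM).

A barrier at the trap center makes the RSPDM sensitive to the parity of the atom number $N$. This was found numerically for bosons by Goold and Busch \cite{Goold} and Yin \emph{et al.} \cite{Yin}, and for mixtures by Lelas \emph{et al.} \cite{Lelas}. L\"u, Yin and Zhang \cite{Lu} compared the $\delta$-split hard wall and harmonic traps for mixtures with $N=4$ and $5$. At strong barrier they found secondary peaks in the momentum distribution for odd $N$ only. These calculations leave open whether the effect survives in a large system, and by what law it depends on the barrier.

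Without a barrier the large-$N$ RSPDM is well understood. Following Lenard \cite{Lenard}, its form was found for both traps \cite{FFGW,FFG}, proved \cite{Krasovsky,DIK}, and extended to smooth traps by conformal field theory \cite{BrunDubail}. A $\delta$ barrier is outside the scope of these results, since it reflects atoms at the Fermi level and is a marginal perturbation \cite{KaneFisher}. The closest analytic work known to us is that of Oshikawa and Affleck \cite{OA}. They used boundary conformal field theory to express the spin correlations of the infinite critical Ising model with a defect line through theta functions. Parity effects that depend on the strength of a defect have also been found in the entanglement of free fermions \cite{Schlomer,Capizzi}.

Here we derive the large-$N$ RSPDM of both split traps from the microscopic wave function, for every barrier strength and both parities. Section II recalls the mapping and treats the single-particle problem. Section III states and proves the limit of the RSPDM and deduces the momentum distributions. Section IV concludes.

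\section{The mixture in a split trap}

We take $N=N_B+N_F$ atoms of equal mass and set $\hbar=m=1$. The one-body Hamiltonian is $h_\kappa=h_0+\kappa\delta(x)$ with $\kappa\ge0$. As in Ref.~\cite{Lu}, Model A is a hard wall trap, here with walls at $x=\pm\pi/2$, and Model B is a harmonic trap with $\omega=1$. The value $\kappa=\infty$ means the limit at fixed $N$. Positive constants $c,C$ do not depend on $N$ or $\kappa$, and $\langle f,g\rangle=\int fg$ is bilinear.

\subsection{Mapping to free fermions}

Let $\Phi_D$ be the normalized Slater determinant of the $N$ lowest orbitals $u_i$ of $h_\kappa$, and let $P_\kappa$ project on their span. The hard-core ground level of a mixture is degenerate. We use the state of Refs.~\cite{GM,Lelas,Lu}, which up to a sign is
\begin{equation}
\Phi=|\Phi_D|\prod_{N_B<j<l\le N}\mathrm{sgn}(x_j-x_l).
\end{equation}
The RSPDM of $N$ TG bosons is
\begin{equation}
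\rho_\kappa(x,y)=N\int|\Phi_D(x,X')\Phi_D(y,X')|\,dX' ,\label{rho}
\end{equation}
and those of the two species are
\begin{equation}
\rho_B=\frac{N_B}{N}\rho_\kappa,\qquad \rho_F=\frac{N_F}{N}\rho_\kappa\,\overline{(-1)^Z}.\label{BF}
\end{equation}
In the average, the $N-1$ points $X'$ have the weight in Eq.~(\ref{rho}), and $N_F-1$ of them are marked uniformly at random. The variable $Z$ counts the marked points between $x$ and $y$. The momentum distributions are
\[
n_{B,F}(p)=\frac1{2\pi}\iint\rho_{B,F}(x,y)e^{-ip(x-y)}dx\,dy .
\]

We use the variable $t=\cos\theta$, where $t=\sin x$ in Model A and $t=x/\sqrt{2N}$ in Model B. Two known results for $\kappa=0$ are needed. First, for fixed $t_x\ne t_y$ in $(-1,1)$, Model A has \cite{FFG,DIK}
\begin{equation}
\rho_0(x,y)\sim c_0\sqrt N\,\frac{(\sin\theta_x\sin\theta_y)^{1/4}}{|t_x-t_y|^{1/2}},\qquad c_0=\frac{\mathsf G(3/2)^4}{\pi\sqrt2},\label{free}
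\end{equation}
where $\mathsf G$ is the Barnes function. Model B obeys the same formula without the factor $\sqrt N$ \cite{FFGW,Krasovsky}. Second, for all $x,y$ in Model A,
\begin{equation}
\rho_0(x,y)\le C\sqrt N\,\frac{(\sin\theta_x\sin\theta_y)^{1/4}}{|t_x-t_y|^{1/2}}\le C'\sqrt{\frac N{|x-y|}}.\label{freebound}
\end{equation}
This is Theorem 2.2 of Ref.~\cite{CGMY} with two singularities of exponent $1/2$. It applies because $\rho_0$ is $(2/\pi)\sin\theta_x\sin\theta_y$ times the average of $\prod_j4|t_j-t_x||t_j-t_y|$ over $\mathrm{Sp}(2N-2)$.

\subsection{Single-particle states with the $\delta$ barrier}

The orbitals $e_n$ of $h_0$, $n\ge1$, are $\sqrt{2/\pi}\sin n\theta$ in Model A and the Hermite functions of order $n-1$ in Model B. They satisfy
\begin{equation}
te_n=a_ne_{n+1}+a_{n-1}e_{n-1},\label{rec}
\end{equation}
with $e_0=0$ and $a_n=1/2$ or $\sqrt{n/4N}$, respectively. Their energies are $E(n)$, where $E(k)=k^2/2$ or $k-1/2$.

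The Green function $\mathcal G_k=\sum_ne_n(0)e_n/[E(n)-E(k)]$ takes the value $\tan(\pi k/2)/v(k)$ at $x=0$. Here $v(k)=k$ in Model A, and $v(k)=2\Gamma(\frac{k+1}2)/\Gamma(\frac k2)\sim\sqrt{2k}$ in Model B \cite{Busch}. The even levels of $h_\kappa$ solve $\tan(\pi k/2)=-v(k)/\kappa$, with one root in each interval $(2j-1,2j)$. The odd levels remain at $k=2j$. Thus $J=\lceil N/2\rceil$ even levels are occupied. We put $\varepsilon=2J-N\in\{0,1\}$.

The resolvents of $h_\kappa$ and $h_0$ differ by $-\mathcal G_k\otimes\mathcal G_k/[\kappa^{-1}+\mathcal G_k(0)]$. Integrating around the occupied even levels gives
\begin{equation}
P_\kappa-P_0=\int_{-\infty}^{\infty}\frac{d\eta}{2\pi}\,b_N(k)\,g_k\otimes g_k,\qquad
b_N(k)=\frac1{v(k)/\kappa+\tan(\pi k/2)},\label{krein}
\end{equation}
where $k=2J+\frac12+i\eta$ and $g_k=\sqrt{E'(k)v(k)}\,\mathcal G_k$. The closing arcs do not contribute, since $\|\mathcal G_k\|^2=O(|E|^{-3/2})$ on them. On the integration line the tangent has modulus one, and its argument differs from that of $v$ by at most $\pi/2+o(1)$. Hence $|b_N|\le2$ for large $N$ and all $\kappa,\eta$.

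To a function $f=\sum_mF_me_{N+1+m}$ we attach the \emph{envelope} $F(z)=\sum_mF_mz^m$, with $z=e^{i\theta}$. The occupied modes are $m\le-1$. For any piecewise continuous $h$ of polynomial growth,
\begin{equation}
\langle e_{N+1+m},h(t)e_{N+1+m'}\rangle\to\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,h(\cos\theta)e^{i(m-m')\theta}.\label{local}
\end{equation}
For polynomials this follows from Eq.~(\ref{rec}), and in general by the method of moments.

In Model A, $g_k=\sin k\theta/\cos(\pi k/2)$ for $\theta\le\pi/2$. In Model B, $e_n(0)^2\sim2/(\pi\sqrt{2n})$ for odd $n$. In both models the coefficients $\langle e_n,g_k\rangle$ therefore approach $\sqrt{2/\pi}\sin(n\pi/2)/(n-k)$ in $\ell^2$ at fixed $\eta$. These are the Fourier coefficients of the envelope
\begin{equation}
G_k(z)=\sqrt{\frac\pi2}\,\frac{z^{k-N-1}}{\cos(\pi k/2)}\quad(\mathrm{Re}\,z>0),\qquad G_k(-z)=(-1)^\varepsilon G_k(z),\label{Gk}
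\end{equation}
which depends only on $\eta$ and on $N$ modulo 4.

Let $\chi(t)$ be smooth, equal to zero near $t=0$ and to one outside a small interval. By Eq.~(\ref{local}) the coefficients of $\chi g_k$ approach those of $\chi G_k$. For every $j$ they obey
\begin{equation}
|\langle e_{N+1+m},\chi g_k\rangle|\le C_j(1+|m|+|\eta|)^{-j}.\label{decay}
\end{equation}
In Model A this holds because $\chi G_k$ is an exact envelope of $\chi g_k$, with the convention $e_{-n}=-e_n$, and all its derivatives are exponentially small in $|\eta|$.

In Model B the bound $e_n(0)^2\le Cn^{-1/2}$ gives $\|g_k\|\le C$. Write $h_0-E=N(-\hbar_N^2\partial_t^2+t^2-E/N)$ with $\hbar_N=1/2N$, and let $\Lambda=(1+|\eta|)^{1/2}$. This operator annihilates $g_k$ away from $t=0$. Direct differentiation then shows that $(h_0-E)/\Lambda$ maps a function $a(t)g_k+b(t)\hbar_Ng_k'/\Lambda$ to one of the same form. The new coefficients and their derivatives are bounded in terms of the old ones, uniformly in $N$ and $\eta$. Start from $a=\chi$, $b=0$. After one step all coefficients are supported on $\mathrm{supp}\,\chi'$, where integration by parts gives $\|\hbar_Ng_k'\|\le C\Lambda$. Hence $\|(h_0-E)^j\chi g_k\|\le C_j\Lambda^j$. Equation (\ref{decay}) follows because $|n-k|\ge c(1+|m|+|\eta|)$.

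\section{Density matrix and momentum distributions at large $N$}

Let $v_F=N$ in Model A and $v_F=\sqrt{2N}$ in Model B, and define
\begin{equation}
\nu=\frac12-(-1)^N\alpha,\qquad \alpha=\frac1\pi\arctan\frac\kappa{v_F}.\label{nu}
\end{equation}
As the barrier is raised, $\nu$ moves from $1/2$ to $0$ for even $N$ and from $1/2$ to $1$ for odd $N$. The transmission probability at the Fermi level is $\sin^2\pi\nu$.

Let $\phi_<$ and $\phi_>$ be the smaller and larger of $\arccos|t_x|$ and $\arccos|t_y|$. Let $K,K'$ be the complete elliptic integrals of modulus $\mu$, where
\begin{equation}
\sqrt{1-\mu^2}=\frac{\tan\phi_<}{\tan\phi_>},\qquad q=e^{-2\pi K'/K},\qquad U=\frac1K\int_0^{\phi_>}\frac{d\phi}{\sqrt{1-\mu^2\sin^2\phi}}.\label{moduli}
\end{equation}
We use the theta functions
\[
\vartheta_1(\xi)=2\sum_{n\ge0}(-1)^nq^{(n+1/2)^2}\sin(2n+1)\pi\xi,\qquad
\vartheta_4(\xi)=1+2\sum_{n\ge1}(-1)^nq^{n^2}\cos2\pi n\xi .
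\]

\medskip\noindent\textbf{Result 1 (both traps).} \emph{Fix nonzero $t_x\neq t_y$ in $(-1,1)$. As $N\to\infty$, uniformly in $0\le\kappa\le\infty$,}
\begin{equation}
\frac{\rho_\kappa(x,y)}{\rho_0(x,y)}=D_\nu+o(1),\qquad
D_\nu=\left[\frac{\vartheta_4(0)}{\vartheta_4(U)}\right]^{\nu^2-1/4}\frac{\vartheta_j(\nu U)}{\vartheta_j(U/2)}.\label{main}
\end{equation}
\emph{Here $j=4$ for points in the same well and $j=1$ for points in opposite wells.}
\medskip

At mirror points $y=-x$ we have $\phi_<=\phi_>=\phi$ and $q\to0$, so that
\begin{equation}
D_\nu=\frac{\sin2\nu\phi}{\sin\phi}.\label{mirror}
\end{equation}
Near the barrier this tends to the transmission amplitude $\sin\pi\nu$, which is the same for both parities. Near the edges of the cloud it tends to $2\nu$, which is not.

\medskip\noindent\textbf{Result 2 (bosons in Model A).} \emph{Let}
\[
\varrho_\nu(x,y)=c_0\,\frac{(\cos x\cos y)^{1/4}}{|\sin x-\sin y|^{1/2}}\,D_\nu,
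\]
\emph{and let $n_\nu(p)$ be its momentum distribution. Then $\rho_\kappa/\sqrt N-\varrho_\nu\to0$ in operator norm, uniformly in $\kappa$. In particular, uniformly in $p$ and $\kappa$,}
\begin{equation}
n_B(p)=\frac{N_B}{\sqrt N}\,[n_\nu(p)+o(1)].
\end{equation}
\emph{The occupation numbers are given in the same way by the eigenvalues of $\varrho_\nu$. The odd and even limits $n_{1/2+\alpha}$ and $n_{1/2-\alpha}$ differ for every $\alpha>0$.}

\medskip\noindent\textbf{Result 3 (fermions in Model A).} \emph{For fixed $N_F\ge1$, in operator norm and uniformly in $\kappa$,}
\begin{equation}
\frac{\sqrt N}{N_F}\rho_F(x,y)=\varrho_\nu(x,y)\left(1-\frac{2|x-y|}\pi\right)^{N_F-1}+o(1).\label{fermi}
\end{equation}
\emph{If instead $N_B,N_F\ge cN$, the region $xy<0$ contributes $O(1/N)$ to $n_F(p)$, uniformly in $p$ and $\kappa$, while $\max_pn_F$ stays bounded away from zero.}
\medskip

Result 1 is proved in Secs.~III~A--C. By compactness it suffices to treat sequences of finite $\kappa$ along which $N$ modulo 4 is fixed and $\alpha$ converges.

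\subsection{The effect of the barrier as a determinant}

Put $X=t-t_x$, $Y=t-t_y$ and $\sigma=\pm\,\mathrm{sgn}(XY)$, with the sign chosen so that $\sigma=1$ at the barrier. Define the bilinear form
\[
A_\lambda(f,g)=\langle f,(\sigma-1)g\rangle+\lambda f(x)g(y).
\]
Expanding the Slater determinants in Eq.~(\ref{rho}) gives the cofactor formula of Ref.~\cite{Pezer}. It states that $\det[\delta_{il}+A_\lambda(u_i,u_l)]$ is linear in $\lambda$ with slope $\rho_\kappa(x,y)$, up to a sign independent of $\kappa$. Regard $A_\lambda$ as an operator on the finite-dimensional space $\mathrm{Ran}P_\kappa+\mathrm{Ran}P_0$. Then
\begin{equation}
\frac{\rho_\kappa}{\rho_0}=\lim_{\lambda\to\infty}\frac{\det(1+P_\kappa A_\lambda)}{\det(1+P_0A_\lambda)}=\det[1+(P_\kappa-P_0)T],\qquad
T=\lim_{\lambda\to\infty}A_\lambda(1+P_0A_\lambda)^{-1}.\label{ratio}
\end{equation}

We now show that $T$ exists as a form on all continuous square-integrable functions. Let $V_n=\mathrm{span}(e_1,\dots,e_n)$. By Eq.~(\ref{rec}), the functions in $V_N$ that vanish at $x$ are exactly $XV_{N-1}$, and likewise at $y$. Write $(1+P_0A_\lambda)^{-1}g=g-v_*$ with $v_*\in V_N$, and put $c_*=\lambda(g-v_*)(y)$. At $\lambda=\infty$ the equations for $(v_*,c_*)$ become
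\[
v_*(y)=g(y),\qquad \langle u,v_*\rangle=\langle u,(\sigma-1)(g-v_*)\rangle+c_*u(x)\quad\text{for all }u\in V_N .
\]
They have a unique solution, because $\langle X\bar\psi,\sigma Y\psi\rangle=\pm\int|XY||\psi|^2$ is definite. So the limit exists. For any $u\in V_N$ with $u(x)=f(x)$ it equals
\begin{equation}
T(f,g)=\mathcal T(u,v_*),\qquad \mathcal T(u,v)=\langle f-u,(\sigma-1)(g-v)\rangle+\langle u,v\rangle .
\end{equation}
Like $A_\lambda$, it depends only on the values of $f$ and $g$ on the closure of the set $\sigma=-1$.

The form $T$ can be estimated with trial functions. Take $u,v\in V_N$ with $u(x)=f(x)$ and $v(y)=g(y)$, and any $u',v'\perp V_N$. Define the residuals
\[
r_f=\sigma(f-u)-(f-u'),\qquad r_g=\sigma(g-v)-(g-v'),
\]
and the norms $\|f\|_x^2=\int|f|^2|Y/X|$ and $\|g\|_y^2=\int|g|^2|X/Y|$. Direct subtraction gives
\begin{equation}
\mathcal T(u,v)-T(f,g)=\langle r_f,v_*-v\rangle .\label{error}
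\end{equation}
Now $v_*-v=Y\psi$ for some $\psi\in V_{N-1}$. The equation for $v_*$ gives $\langle X\bar\psi,\sigma Y\psi\rangle=\langle X\bar\psi,r_g\rangle$, so $\|v_*-v\|_y\le\|r_g\|_y$ by the Schwarz inequality. Therefore
\begin{equation}
|T(f,g)-\mathcal T(u,v)|\le\|r_f\|_x\|r_g\|_y.\label{var}
\end{equation}

\subsection{The large-$N$ limit}

\emph{A polynomial bound.} For $f=e_n$, $n=N+1+m$, we choose $f-u=X\psi$ and $f-u'=X\psi'$. If $n\le N$, take $\psi=0$ and $\psi'\in\mathrm{span}(e_{n+1},\dots,e_{N+1})$, with coefficients obtained by solving the recurrence (\ref{rec}) upward. If $n>N$, take $\psi'=0$ and solve downward for $\psi\in\mathrm{span}(e_N,\dots,e_{n-1})$.

Since $|t_x|<1$, the transfer matrix for $a_n=1/2$ is conjugate to a rotation. The coefficients are thus bounded in Model A. They are also bounded in Model B for $|m|\le\sqrt N$, where each of the $O(\sqrt N)$ transfer matrices is within $O(N^{-1/2})$ of that matrix.

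For $|m|>\sqrt N$ in Model B, take instead for $u$ a multiple of $e_{N-1}$ or $e_N$, and for $u'$ a multiple of $e_{N+1}$ or $e_{N+2}$, each matching $f$ at $x$. By the Plancherel-Rotach formula, one member of each pair has modulus at least $cN^{-1/4}$ there. Hardy's inequality $\|\psi\|\le2\|\partial_t(X\psi)\|$ then bounds all the norms by a power of $N+n$, and hence of $|m|$.

In every case Eq.~(\ref{var}) yields
\begin{equation}
|T(e_{N+1+m},e_{N+1+m'})|\le C(1+|m|)^C(1+|m'|)^C,\label{poly}
\end{equation}
locally uniformly in $t_x,t_y$. Choose $\chi=1$ wherever $\sigma=-1$, so that $g_k$ may be replaced by $\chi g_k$ inside $T$. Inserting Eq.~(\ref{krein}) into Eq.~(\ref{ratio}) gives the Fredholm series
\begin{equation}
\frac{\rho_\kappa}{\rho_0}=\sum_{n\ge0}\frac1{n!}\int\det\big[T(g_{k_i},g_{k_l})\big]_{i,l=1}^n\prod_{i=1}^nb_N(k_i)\frac{d\eta_i}{2\pi}.\label{series}
\end{equation}
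By Eqs.~(\ref{decay}) and (\ref{poly}) and Hadamard's inequality, the series is dominated uniformly in $N$ and $\kappa$. It remains to find the limit of $T$ on fixed modes $m,m'$.

\emph{The limiting form.} On the unit circle put $t=(z+z^{-1})/2$ and
\[
\langle F,G\rangle=\sum_mF_mG_m=\oint F(1/z)G(z)\frac{dz}{2\pi iz}.
\]
Let $S$ be the two closed arcs on which $\sigma=-1$. Let $\Delta=\sqrt{Y/X}$ be the branch holomorphic off $S$ with $\Delta(\infty)=1$. Its boundary values obey $\Delta_{\rm out}=\sigma\Delta_{\rm in}$. Define
\begin{equation}
(\mathcal C\Psi)(z)=\oint\frac{\Psi(\zeta)}{z-\zeta}\frac{d\zeta}{2\pi i},\qquad
W=\Delta\,\mathcal C\!\left[\frac{(1-\sigma)G}{\Delta_{\rm out}}\right],\qquad T_\infty G=W_{\rm out}-W_{\rm in}.
\end{equation}
The map $T_\infty$ is continuous from $C^1(S)$ to $L^1(S)$, and $W=\mathcal CT_\infty G$. By construction $(G-W)/\Delta$ has no jump across $S$. If $G$ is holomorphic near $S$, the endpoint singularities are removable, so
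\begin{equation}
(G-\mathcal CT_\infty G)/\Delta\quad\text{is holomorphic near }S.\label{RH}
\end{equation}

We claim that $T(e_{N+1+m},e_{N+1+m'})\to\langle F,T_\infty G\rangle$ for $F=z^m$ and $G=z^{m'}$. The function $W_{\rm out}$ plays the role of $v_*$. Indeed, it is the negative-mode part of $T_\infty G=(\sigma-1)(G-W_{\rm out})$, and $\|G-W_{\rm out}\|_y<\infty$ by Eq.~(\ref{RH}). Hence Eq.~(\ref{error}) also holds on the circle.

The envelopes of the trial functions above converge to Laurent polynomials. By Eq.~(\ref{local}), $\mathcal T$ and the residual norms converge as well. Keep the trial functions for $g$ fixed. Equations (\ref{error}) and (\ref{var}) then give
\[
\limsup|T-\langle F,T_\infty G\rangle|^2\le C\int|XY|\,|\sigma\psi-\psi'|^2d\theta ,
\]
where $\psi,\psi'$ now denote envelopes.

We are free to add finitely many modes $m\le-2$ to $\psi$ and modes $m\ge1$ to $\psi'$. This makes the right side arbitrarily small. To see it, let $h$ with $\int|h|^2/|XY|<\infty$ be orthogonal to all $z^m$ with $m\ge1$ and all $\sigma z^m$ with $m\le-2$. Then $h$ has only modes $\le0$, and $\sigma h$ has only modes $\ge-1$. So $h^2=(\sigma h)^2$ has only the modes $-2,-1,0$. Integrability forces it to vanish at the four zeros of $XY$, whence $h=0$. The allowed additions are therefore dense in $L^2(|XY|d\theta)$, and the claim follows.

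Dominated convergence in Eq.~(\ref{series}) now gives
\begin{equation}
\frac{\rho_\kappa}{\rho_0}\to d(\alpha)=\det(1+BT_\infty),\qquad
B\Psi=\int\frac{d\eta}{2\pi}\,\frac{G_k\langle G_k,\Psi\rangle}{\cot\pi\alpha+\tan(\pi k/2)}.
\end{equation}
The determinant is taken on the square-integrable holomorphic functions in a small neighborhood of $S$, where the integral converges in trace norm. It is the same for both traps.

\subsection{Evaluation by theta functions}

We compute $d$ from its logarithmic derivative. This follows Widom's approach to block Toeplitz determinants \cite{Widom,CGL} and the solution of Riemann-Hilbert problems with quasi-permutation monodromy \cite{KK,Korotkin}.

For $z,\zeta$ in the right half-plane, the integrand in the kernel of $B$ is
\[
\frac\pi2\left[\tan\frac{\pi k}2-\tan\left(\frac{\pi k}2-\pi\alpha\right)\right](z/\zeta)^{k-N-1}.
\]
Summing the residues for $|z|>|\zeta|$ and using the symmetry in Eq.~(\ref{Gk}), we find, with principal powers,
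\begin{equation}
(\mathcal C+B)\Psi(z)=\oint\frac{(z^2)^\alpha(\zeta^2)^{-\alpha}z^\varepsilon\zeta^{1-\varepsilon}+z^{1-\varepsilon}\zeta^\varepsilon}{z^2-\zeta^2}\,\Psi(\zeta)\frac{d\zeta}{2\pi i}.\label{CB}
\end{equation}
The function $B\Psi$ is holomorphic off the imaginary axis. Thus $BT_\infty$ is trace class for all complex $\alpha$, and $d$ is entire with $d(0)=1$.

Put $\gamma_1=\alpha+\varepsilon/2$, $\gamma_2=(1-\varepsilon)/2$ and $\tilde\nu=\gamma_1-\gamma_2$. Then $\tilde\nu=\nu$ for odd $N$ and $\tilde\nu=-\nu$ for even $N$. Define
\[
H_{w'}(z)=\frac{z^\varepsilon(z^2)^\alpha w'^{-\gamma_1}}{z^2-w'},\qquad
(\mathcal E\Psi)(w)=w^{\gamma_1}\oint\frac{(\zeta^2)^{-\alpha}\zeta^{1-\varepsilon}}{w-\zeta^2}\Psi(\zeta)\frac{d\zeta}{2\pi i}.
\]
By the residue theorem,
\[
\partial_\alpha B\Psi=-\oint\ln w'\;H_{w'}\,(\mathcal E\Psi)(w')\frac{dw'}{2\pi i}.
\]
The contour avoids the negative real axis and encloses the image under $w=z^2$ of the chosen neighborhood of $S$. Wherever $d\neq0$, it follows that
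\begin{equation}
\partial_\alpha\ln d=-\oint\ln w'\,(\mathcal E\Psi_{w'})(w')\frac{dw'}{2\pi i},\qquad \Psi_{w'}=T_\infty(1+BT_\infty)^{-1}H_{w'}.\label{dlog}
\end{equation}

By Eq.~(\ref{RH}), the function $H_{w'}-(\mathcal C+B)\Psi_{w'}$ is $\Delta$ times a function holomorphic near $S$. Write its values at $z=\pm\sqrt w$ as $(\pm1)^\varepsilon(f_1\pm f_2)$. Equation (\ref{CB}) shows that
\begin{equation}
f_1(w)=\frac{(w/w')^{\gamma_1}}{w-w'}-(\mathcal E\Psi_{w'})(w).\label{f1}
\end{equation}
It also shows that $w^{-\gamma_i}f_i$ is holomorphic on the closed negative axis and is $O(1/w)$ at infinity.

Assume first that $\phi_<<\phi_>$. By reflection symmetry we may take the point nearer the barrier to have $t>0$. On the unit $w$ circle let $\Sigma_\pm$ be the arcs $2\phi_<\le\pm\arg w\le2\phi_>$, and let $\Sigma_0$ be the arc $|\arg w|<2\phi_<$. Put $w_x=e^{2i\arccos|t_x|}$ and $w_y=e^{2i\arccos|t_y|}$. The behavior of $\Delta$ on $S$ has three consequences:
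\begin{itemize}
\item Across $\Sigma_\pm$, the pair $(f_1,f_2)$ goes to $(-f_2,-f_1)$.
\item Across $\Sigma_0$, both functions are continuous if $x,y$ lie in the same well, and both change sign otherwise.
\item They have at most inverse square-root singularities at $w_x,\bar w_x$, and are bounded at $w_y,\bar w_y$.
\end{itemize}

Consider the torus of
\[
Q=\sqrt{(s-s_1)(s-s_2)},\qquad s=\frac{(1+w)^2}{4w},\qquad s_1=\cos^2\phi_>,\quad s_2=\cos^2\phi_< .
\]
Its sheets are joined along $\Sigma_\pm$, with $Q\sim s$ at $w=0,\infty$ on the first sheet. Let the cycle $\mathfrak a$ surround $\Sigma_+$, and let $\mathfrak b$ surround $\Sigma_0$, passing through $\Sigma_\pm$. Neither meets the negative axis. Introduce
\[
d\xi\propto\frac{dw}{wQ},\qquad \Omega=\frac{(s-s_0)\,dw}{2wQ},\qquad \oint_{\mathfrak a}d\xi=1,\qquad\oint_{\mathfrak a}\Omega=0,
\]
where the last condition fixes $s_0\in(s_1,s_2)$.

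In the variable $s$, $|d\xi|\propto|s(1-s)(s-s_1)(s-s_2)|^{-1/2}|ds|$. By Legendre reduction, its integrals over $(s_1,s_2)$, $(s_2,1)$ and $(-\infty,0)$ are in the ratio $K:K':KU$. The cycles $\mathfrak a$, $\mathfrak b$ and the negative $w$ axis cover these intervals two, four and two times. With suitable orientations we therefore have
\begin{equation}
\oint_{\mathfrak b}d\xi=\frac{2iK'}K,\qquad\int_{-\infty}^0d\xi=U,\qquad\oint_{\mathfrak b}\Omega=2\pi iU .
\end{equation}
The last equality is Riemann's bilinear relation. It uses the residues $\pm\frac12$ of $\Omega$ at $0,\infty$ on the first sheet, and the opposite residues on the second.

Let $f$ equal $f_1$ on the first sheet and $-f_2$ on the second, and put
\[
h=w^{(\gamma_1+\gamma_2)/2}\,e^{\tilde\nu\int\Omega}\,[(w-w_x)(w-\bar w_x)]^{-1/2}.
\]
The properties above show that $f/h$ continues meromorphically over the torus, with a single simple pole at the point $\xi'$ corresponding to $w'$. Along $\mathfrak a$ it is multiplied by $-1$ for the same well and by $+1$ for opposite wells. Along $\mathfrak b$ it is multiplied by $e^{-2\pi i\tilde\nu U}$.

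Thus $\vartheta_1(\xi-\xi')f/h$ is entire in $\xi$ and has the quasi-periods of $\vartheta_j(\xi-\xi'+\tilde\nu U)$, with $j$ as in Result 1. Such a function is unique up to a constant, so
\[
f\propto h\,\frac{\vartheta_j(\xi-\xi'+\tilde\nu U)}{\vartheta_1(\xi-\xi')}.
\]
Fix the constant by the residue in Eq.~(\ref{f1}) and compare the next terms of the Laurent series. This gives
\[
-(\mathcal E\Psi_w)(w)\,dw=\frac{\vartheta_j'(\tilde\nu U)}{\vartheta_j(\tilde\nu U)}\,d\xi+\tilde\nu\left(\Omega-\frac{dw}{2w}\right)+\frac14\,d\ln\frac{(w-w_y)(w-\bar w_y)}{(w-w_x)(w-\bar w_x)} .
\]
The last term does not contribute to Eq.~(\ref{dlog}), since $\ln w_x+\ln\bar w_x=\ln w_y+\ln\bar w_y=0$. The other two are holomorphic outside the contour, including at $0$ and $\infty$. Collapsing the contour onto the negative axis yields
\begin{equation}
\partial_\alpha\ln d=U\frac{\vartheta_j'(\tilde\nu U)}{\vartheta_j(\tilde\nu U)}-2\mathcal A\tilde\nu,\qquad
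\mathcal A=-\frac12\int_{-\infty}^0\left(\Omega-\frac{dw}{2w}\right).\label{A}
\end{equation}
Integration from $\alpha=0$ gives
\[
d=e^{-\mathcal A(\nu^2-1/4)}\,\frac{\vartheta_j(\nu U)}{\vartheta_j(U/2)} .
\]

The constant $\mathcal A$ depends only on $\phi_<$ and $\phi_>$, so we can identify it in Model A at $\kappa=\infty$. For even $N$ each well then holds a barrier-free gas of $N/2$ atoms. For odd $N$ the state is the equal superposition of the two arrangements with $(N\pm1)/2$ atoms. By Eq.~(\ref{free}), applied to a single well, the same-well RSPDMs of the two parities are asymptotically equal. Hence $d$ with $j=4$ has the same value at $\nu=0$ and $\nu=1$, which means $e^{\mathcal A}=\vartheta_4(U)/\vartheta_4(0)$.

The case $t_x=-t_y$ follows because $T_\infty$, and therefore $d$, depends continuously on the two points. This proves Result 1.

\subsection{Bosonic momentum distribution}

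From now on we work in Model A. To integrate Eq.~(\ref{main}) we need a bound near the barrier, the walls and the diagonal. Divide $0<\theta<\pi/2$ into the intervals
\[
I=[\ell,2\ell]\quad\text{and}\quad I=[\tfrac\pi2-2\ell,\tfrac\pi2-\ell],\qquad \ell=2^{-i}\pi/8,\quad i\ge0,
\]
and divide the other well symmetrically. We show that
\begin{equation}
\rho_\kappa(x,y)\le C\sqrt{N/|x-y|}\qquad\text{when }\theta_x,\theta_y\text{ lie in the same }I.\label{whitney}
\end{equation}
Put $M=\lceil\pi/\ell\rceil$. The orbitals are uniformly bounded, so $\rho_\kappa\le CN$. This settles the case $M>N$.

For $M\le N$, multiply $g_k$ by a cutoff of slope $O(1/\ell)$ that equals one on $I$ and vanishes beyond a distance $\ell/2$ from it. This does not change $T$. By Eq.~(\ref{Gk}), the resulting function $f$ has an envelope supported on a set of length $O(\ell)$. The envelope is bounded by $Ce^{-\ell|\eta|/2}$, and its slope by $C(\ell^{-1}+|\eta|)e^{-\ell|\eta|/2}$.

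Choose $u$ with envelope
\[
c_+\Pi(ze^{-i\theta_x})+c_-\Pi(ze^{i\theta_x}),\qquad \Pi(z)=\frac1M\sum_{m=1}^Mz^{-m},
\]
matching the envelope of $f$ at $z=e^{\pm i\theta_x}$. Since $|\Pi(e^{\pm2i\theta_x})|\le1/2$, this is possible with $|c_\pm|\le Ce^{-\ell|\eta|/2}$. Choose $u'$ in the same way with $\Pi(1/z)$. The function $\Pi$ has squared norm $O(\ell)$ and slope $O(1/\ell)$, and $|Y/X|\le C(1+\ell/|\theta-\theta_x|)$. Hence
\[
\|f\|^2+\|u\|^2+\|r_f\|_x^2\le L(\eta)^2\equiv C\ell(1+\ell|\eta|)^2e^{-\ell|\eta|}.
\]
The same construction applies at $y$, and Eq.~(\ref{var}) gives $|T(g_k,g_{k'})|\le CL(\eta)L(\eta')$. The integral $\int L^2d\eta$ is independent of $\ell$. Hadamard's inequality in Eq.~(\ref{series}) then gives $\rho_\kappa\le C\rho_0$, and Eq.~(\ref{whitney}) follows from Eq.~(\ref{freebound}).

By Eq.~(\ref{whitney}), the restriction of $\rho_\kappa/\sqrt N$ to a subinterval of $I$ of length $\beta$ has norm at most $C\sqrt\beta$. For a positive operator, the norm of the restriction to a union of sets is at most the sum of the separate norms. Summing a geometric series extends the bound $C\sqrt\beta$ to every interval of length $\beta$.

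It follows that the part of the kernel with $x$ or $y$ within $\beta$ of the barrier or a wall has norm $O(\beta^{1/4})$. The part with $|x-y|<\beta$ has norm $O(\beta^{1/2})$, because it is pointwise dominated by two block-diagonal restrictions with blocks of length $2\beta$. The kernel $\varrho_\nu$ inherits these bounds by Fatou's lemma. On the remaining region $\rho_\kappa/\sqrt N$ is bounded, by Eqs.~(\ref{freebound}) and (\ref{series}), so Result 1 gives convergence in $L^2$ there. Letting $\beta\to0$ proves convergence in operator norm.

To compare the parities, consider the Fourier transform $\int\varrho_\nu(x,x+r)dx$ of $n_\nu$ as $r\to\pi$. It involves only points near opposite walls, where $s_1,s_2\to1$ and $\mathcal A\to0$. For $\nu<1/2$ we have $D_\nu\le1+o(1)$ there, because $\vartheta_1$ increases on $[0,1/2]$. For $\nu>1/2$ we have $D_\nu\to2\nu>1$ at each fixed ratio $\phi_</\phi_>$. By Fatou's lemma the two transforms differ. This completes the proof of Result 2.

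For a strong barrier, $\kappa\gg v_F$, the difference is elementary. The kernels $\varrho_0$ and $\varrho_1$ agree within each well, and $\varrho_0$ vanishes between the wells. The superposition described in Sec.~III~C makes the inter-well block of $\varrho_1$ a symmetric product of a function of $|x|$ and a function of $|y|$. Equation (\ref{mirror}) fixes it to be $c_0|\sin2x\sin2y|^{1/4}$. Its Fourier transform is
\begin{equation}
n_1(p)-n_0(p)=\frac{\pi c_0\,\Gamma(5/4)^2}{2^{5/2}}\;\frac{\cos(\pi p/2)}{\Gamma(\frac98+\frac p4)^2\,\Gamma(\frac98-\frac p4)^2}.
\end{equation}
For odd $N$ this term raises the center of the distribution and depletes the range $1<|p|<3$. It is the large-$N$ form of the interference term behind the secondary peaks of Refs.~\cite{Yin,Lu}, and it is of the same order as the central peak.

\subsection{Fermionic momentum distribution}

Let $\mathcal N$ be the number of points of $X'$ between $x$ and $y$. The probability measure proportional to $|\Phi_D(x,X')|^2$ is determinantal. Its kernel projects on the functions in $\mathrm{Ran}P_\kappa$ that vanish at $x$. Under this measure $\mathcal N$ is a sum of independent Bernoulli variables \cite{HKPV}, and its mean is within one of the mean atom number in the interval.

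An orbital of wave number $k$ has weight $|x-y|/\pi+O(1/k)$ in the interval. The mean of $\mathcal N$ is therefore $N|x-y|/\pi+O(\ln N)$. Counting only the upper half of the orbitals shows that it is also at least $N|x-y|/2\pi-C$. The corresponding statements hold for the complement of the interval, and for the measure with $x$ replaced by $y$.

Fix $N_F$. By Chebyshev's inequality, any fixed deviation of $\mathcal N/N$ from $|x-y|/\pi$ has probability $O(1/N)$ under both measures. By the Schwarz inequality, such configurations contribute $O(1)$ to Eq.~(\ref{rho}), which is negligible against $\sqrt N$. Given $\mathcal N$, the average of $(-1)^Z$ is $(1-2\mathcal N/N)^{N_F-1}+O(1/N)$. This proves Eq.~(\ref{fermi}) pointwise. Since $|\rho_F|\le(N_F/N)\rho_\kappa$, the bounds of Sec.~III~D give convergence in operator norm.

Now let $N_B,N_F\ge cN$. Given $\mathcal N$, the variable $Z$ is hypergeometric, so it is a sum of independent Bernoulli variables with some means $\pi_i$ \cite{VM}. Its variance is at least $c\min(\mathcal N,N-1-\mathcal N)$. The conditional average of $(-1)^Z$ therefore has modulus
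\[
\prod_i|1-2\pi_i|\le e^{-2\,\mathrm{Var}Z}\le e^{-c\mathcal N}+e^{-c(N-1-\mathcal N)} .
\]
For a Bernoulli sum with mean $\bar{\mathcal N}$, the average of $e^{-c\mathcal N}$ is at most $\exp[-(1-e^{-c})\bar{\mathcal N}]$. The Schwarz inequality in Eq.~(\ref{BF}) then gives
\begin{equation}
|\rho_F(x,y)|\le CN\left(e^{-cN|x-y|}+e^{-cN(\pi-|x-y|)}\right).
\end{equation}
The integral of this bound over $xy<0$ is $O(1/N)$. Finally, $\int n_F\,dp=N_F$, and the kinetic energy gives $\int p^2n_F\,dp=O(N^3)$. Half of the weight thus lies in a range $|p|\le CN$, so $\max_pn_F\ge c$. This proves Result 3.

\section{Conclusion}

We have obtained the large-$N$ bosonic RSPDM of the hard-core mixture in both split traps in closed form, Eq.~(\ref{main}). Three conclusions follow.

(1) The barrier and the parity act only through the parameter $\nu$ of Eq.~(\ref{nu}). At fixed $\kappa$ the odd-even effect disappears as $N$ grows, consistent with the weakening reported in Ref.~\cite{Goold}. It persists when $\kappa$ is at least of order $N$ in the hard wall trap, or of order $\sqrt N$ in the harmonic trap.

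(2) For such barriers in the hard wall trap, adding one atom changes the bosonic momentum distribution at leading order, however large the system is.

(3) In the same trap, the fermionic interference seen in Ref.~\cite{Lu} persists for a fixed number of fermions, but vanishes when both species are macroscopic.

For the harmonic trap we have proved the pointwise limit of the RSPDM only. The limit of its momentum distribution would need an analogue of Eq.~(\ref{whitney}) valid up to the edge of the cloud, which we have not established. Our statements about mixtures also refer to the mapped state of Refs.~\cite{GM,Lu}. A large finite repulsion generally selects a different state from the degenerate level \cite{Deuretzbacher}. For the pure TG gas there is no such ambiguity.

\end{document}
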